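\documentclass[10pt]{article}
\usepackage[hmargin=30mm,vmargin=35mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{algorithm}[theorem]{Algorithm}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\tri}{\mathcal{T}}
\newcommand{\qproj}{\mathscr{Q}}
\newcommand{\polyn}{\varphi(n)}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\supp}{supp}

\title{Faster normal surface enumeration,\\
and a barrier to output-polynomial time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The tree traversal algorithm of Burton and Ozlen lists the vertex normal
surfaces of an $n$-tetrahedron triangulation, in quadrilateral coordinates,
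in time $7^n$ up to polynomial factors. We reduce this to $3^n$ with
polynomial space for all triangulations, and to $2^n$ for closed orientable
triangulations and one-vertex triangulations of knot complements. The same
bounds hold for the number of vertex surfaces, where the previous records were
$3.303^n$ in the closed case and $4^n$ in general. We also disprove the
conjecture that tree traversal runs in time polynomial in the combined input
and output size. Unless $\mathrm{P}=\mathrm{NP}$, no enumeration algorithm has
this property, even for closed orientable one-vertex triangulations.
\end{abstract}

\section{Introduction}

Since Haken's solution of the unknotting problem \cite{haken}, many questions
about knots and 3-manifolds have been answered by examining a finite list of
normal surfaces. In Tollefson's quadrilateral coordinates \cite{tollefson},
this list is the set $V$ of admissible vertices of a polytope in $\R^{3n}$,
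where $n$ is the number of tetrahedra. This paper concerns the cost of
computing $V$. Throughout, $\polyn$ stands for an unspecified polynomial.

Burton and Ozlen \cite{bo} compute $V$ by traversing a tree of zero patterns.
Their algorithm needs $O(4^n|V|\polyn)$ time, or $O(7^n\polyn)$ in terms of
$n$ alone, and $O(|V|\polyn)$ space. For the size of the output, Burton
\cite{burton11} proves $|V|\in O(3.303^n)$ for closed triangulations, and for
triangulations with boundary there is the trivial bound of $4^n$. To our
knowledge these remain the best published bounds. Exponential lower bounds in
the larger system of standard coordinates appear in \cite{burton10,bps}.

On the strength of their experiments, Burton and Ozlen raise the conjecture
that their algorithm is \emph{output-polynomial}, meaning that its running
time is polynomial in $n+|V|$. Existing hardness results do not decide this.
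Khachiyan et al.\ \cite{khachiyan} treat vertex enumeration for general
unbounded polyhedra. Burton and He \cite{bh} prove NP-completeness for an
abstraction of the normal surface constraints, and for detecting a connected
spanning central surface. However, a surface can be hard to detect merely
because the list that contains it is long. To exclude an output-polynomial
algorithm, one needs difficult triangulations with \emph{few} vertex surfaces.

We prove the following results.
\begin{itemize}
\item For every triangulation, closed or bounded, orientable or not, we have
$|V|\le\frac32(3^n-1)$, and $V$ can be listed in $O(3^n\polyn)$ time and
polynomial space (Theorem~\ref{t-three}).

\item For closed orientable triangulations, and for one-vertex triangulations
of knot complements, $V$ can be listed in $O(2^n\polyn)$ time. In the closed
orientable case $|V|\le 3n\,2^n$ (Theorem~\ref{t-two}).

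\item Unless $\mathrm{P}=\mathrm{NP}$, there is no output-polynomial algorithm
for listing $V$, even for closed orientable one-vertex triangulations
(Theorem~\ref{t-hard}). Unconditionally, there are such triangulations with
$|V|\in O(n^4)$ on which tree traversal visits $2^{\Omega(\sqrt n)}$ nodes
(Theorem~\ref{t-counter}).
\end{itemize}

The first result is proved in Section~\ref{s-lp}. Solving one linear program
for each of the $3^n$ choices of quadrilateral types is a known way to find a
\emph{single} surface of positive Euler characteristic; the idea goes back to
Casson (see \cite{jlr,bo-unknot}). We show that a suitable family of $O(3^n)$
programs finds \emph{every} vertex.

In Section~\ref{s-tropical} we use the Neumann--Zagier form \cite{nz} to show
that every vertex can be recovered from a perturbed system of tropical
quadratic equations. B\'ezout's theorem then gives the base~$2$. We solve the
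systems by a variant of the tropical homotopy methods of Jensen \cite{jensen}
and Malajovich \cite{malajovich}. For earlier connections between normal
surfaces and tropical geometry, see \cite{tillmann-trop}.

Section~\ref{s-hard} gives a reduction from subset sum. It uses familiar
pieces, namely layered tetrahedra \cite{jr,js} and three-tetrahedron solid
tori, and the main work lies in controlling all vertex surfaces of the result.

\section{Preliminaries}\label{s-prelim}

Let $\tri$ be a connected generalised triangulation of a compact 3-manifold,
with tetrahedra $\Delta_1,\dots,\Delta_n$ and edge set $E$. A tetrahedron has
three pairs of opposite edges, and each pair is missed by one type of normal
quadrilateral. We index these types, and the coordinates of $\R^{3n}$, by
$q=(i,j)$ with $1\le i\le n$ and $1\le j\le3$. The unit vectors of $\R^{3n}$
and $\R^E$ are written $\delta_q$ and $\delta_e$.

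Each internal edge $uv$ gives a \emph{matching equation}. If the tetrahedra
around it are $uvz_sz_{s+1}$ in cyclic order, with repetitions allowed, then
the equation is
\begin{equation}\label{e-match}
\sum_s\bigl[x(uz_s\,|\,vz_{s+1})-x(uz_{s+1}\,|\,vz_s)\bigr]=0,
\end{equation}
where each coordinate is named by the two edges that it misses. Let $M$ be the
matrix of these equations, with columns $M_q$. From (\ref{e-match}) we see that
\begin{equation}\label{e-tet}
M_{i,1}+M_{i,2}+M_{i,3}=0\qquad\text{for each } i.
\end{equation}
So $\ker M$ contains the \emph{tetrahedral solutions}
$\delta_{i,1}+\delta_{i,2}+\delta_{i,3}$ of Kang and Rubinstein \cite{kr}.
We denote their span by $\Theta$.

A \emph{selection} is a set of coordinates with at most one from each
tetrahedron. A vector $x$ is \emph{admissible} if $x\ge0$, $Mx=0$ and
$\supp x$ is a selection. Our goal is to list the set $V$ of admissible
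vertices of the \emph{projective solution space}
\[ \qproj=\Bigl\{x\in\R^{3n} \Bigm| x\ge0,\ Mx=0,\ \sum x_q=1\Bigr\}. \]
We call the positive multiples of elements of $V$ \emph{extremal}, and we use
three facts from elementary polytope theory. A non-zero admissible $x$ is
extremal if and only if every vector of $\ker M$ supported within $\supp x$ is
a multiple of $x$. In that case, removing any one element from $\supp x$
leaves an independent set of columns. Finally, every admissible $x$ is a sum
of extremal vectors supported within $\supp x$.

It will often be convenient to work with edge weights. For a \emph{weighting}
$w\in\R^E$, let $p_{i,j}(w)$ be the sum of the weights of the two edges of
$\Delta_i$ missed by quadrilateral $(i,j)$. This defines a linear map
$p\colon\R^E\to\R^{3n}$. The next two lemmata are well known in various forms
\cite{kr,luo,nz,tillmann,tollefson}; we include their short proofs.

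\begin{lemma}\label{l-weights}
$\ker M=p(\R^E)+\Theta$.
\end{lemma}

\begin{proof}
For $x=p(w)$ the sum (\ref{e-match}) telescopes to zero. Conversely, let
$Mx=0$. We seek real triangle coordinates that make the numbers of normal arcs
agree across every internal face. This prescribes the difference between the
coordinates of any two adjacent triangles in a vertex link. By
(\ref{e-match}), these differences sum to zero around each internal vertex of
the link. The links are spheres and discs, so such coordinates exist. Adding
the coordinates of the discs that meet an edge now gives the same weight $w_e$
in every tetrahedron around it, and $p(w)\equiv-2x$ modulo $\Theta$.
\end{proof}

\begin{defn}[Normal weighting]
For $w\in\R^E$, put $x(w)_{i,j}=\max_l p_{i,l}(w)-p_{i,j}(w)$. We call $w$
\emph{normal} if in every tetrahedron this maximum is attained at least twice.
The \emph{support} of $w$ means $\supp x(w)$, and $w$ is \emph{extremal} if
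$x(w)$ is.
\end{defn}

We always have $x(w)\ge0$ and $x(w)\equiv-p(w)$ modulo $\Theta$. By
Lemma~\ref{l-weights}, the admissible vectors are exactly the vectors $x(w)$
with $w$ normal.

Suppose now that $\tri$ is oriented. Each face of $\Delta_i$ contains one edge
from each opposite pair, and with the boundary orientation the pairs occur in
the same cyclic order on all four faces. Number the pairs in this order, and
define
\[ \omega_i(x,x')=\sum_{j\bmod3}\bigl(x_{i,j}x'_{i,j+1}-x_{i,j+1}x'_{i,j}\bigr),
\qquad \omega=\sum_i\omega_i. \]
These forms vanish if either argument lies in $\Theta$. For an oriented
triangle $f$ with edges $a,b,c$ in cyclic order, let $\theta_f(w,w')$ be the
determinant of the vectors $(w_a-w_c,\,w_b-w_c)$ and
$(w'_a-w'_c,\,w'_b-w'_c)$.

\begin{lemma}\label{l-nz}
Let $\tri$ be oriented.
\begin{enumerate}[(i)]
\item Every linear functional in the row space of $M$ has the form
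$\omega(\rho,\cdot)$ with $\rho\in\ker M$.
\item Suppose that, on some set $U$ of tetrahedra, the supports of $w$ and
$w'$ lie in a common selection. Then $\sum_f\theta_f(w,w')=0$, where $f$ runs
over the faces of $U$ that are not glued to other faces of $U$.
\end{enumerate}
\end{lemma}

\begin{proof}
The tetrahedra $uvz_sz_{s+1}$ around an edge $e$ are coherently oriented, so
the left side of (\ref{e-match}) is $\pm\omega(p(\delta_e),x)$. With
Lemma~\ref{l-weights} this proves (i). Any two adjacent edges of $\Delta_i$
lie in exactly one face, so expanding gives
$\omega_i(p(w),p(w'))=\sum_{f\subset\partial\Delta_i}\theta_f(w,w')$. In (ii)
the left side equals $\omega_i(x(w),x(w'))=0$. When we sum over $U$, the glued
faces cancel.
\end{proof}

\section{The linear programming algorithm}\label{s-lp}

Let $q$ be a coordinate in tetrahedron $\Delta_i$, and let $\tau$ be a
selection with exactly one coordinate from each of
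$\Delta_{i+1},\dots,\Delta_n$ and no others. The program
$\mathrm{LP}(q,\tau)$ is
\[ \text{minimise } \sum_{q'\in\tau}x_{q'} \quad\text{subject to}\quad
x\ge0,\quad Mx=0,\quad x_q=1,\quad \supp x\subseteq\tau\cup\{q\}. \]
One feasible region may contain many extremal vectors. Nevertheless, each
extremal vector has a program of its own.

\begin{lemma}\label{l-label}
Let $v$ be extremal, with first non-zero coordinate $v_q=1$. Then we can
compute in polynomial time a selection $\tau(v)$ for which $v$ is the unique
optimal solution of $\mathrm{LP}(q,\tau(v))$.
\end{lemma}

\begin{proof}
The columns indexed by $I=\supp v\setminus\{q\}$ are independent, so there is
a vector $y$ with $y\cdot M_{q'}=1$ for all $q'\in I$. Take the shortest such
$y$. By (\ref{e-tet}), every tetrahedron has a coordinate $q'$ with
$y\cdot M_{q'}\le0$. Form $\tau=\tau(v)$ by adding to $I$ the first such
coordinate from each tetrahedron that comes after $q$ and is not used by $I$.
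Every feasible $x$ satisfies $y\cdot Mx=0$, and hence
\[ \sum_{q'\in\tau}x_{q'}
 =-y\cdot M_q+\sum_{q'\in\tau\setminus I}(1-y\cdot M_{q'})\,x_{q'}. \]
The coefficients in the last sum are positive, and $v$ is feasible. The optimal
solutions are therefore the feasible vectors supported within $I\cup\{q\}$,
and $v$ is the only one.
\end{proof}

\begin{algorithm}\label{a-three}
For each pair $(q,\tau)$ in turn, solve $\mathrm{LP}(q,\tau)$. If it is
feasible, let $v$ be the optimal solution found. If $v$ is extremal and
$\tau(v)=\tau$, then rescale $v$ to lie in $\qproj$ and output it.
\end{algorithm}

\begin{theorem}\label{t-three}
Every triangulation satisfies $|V|\le\frac32(3^n-1)$. Algorithm~\ref{a-three}
outputs each element of $V$ exactly once, in $O(3^n\polyn)$ time and $O(\polyn)$
space.
\end{theorem}

\begin{proof}
There are $\sum_{i=1}^n3\cdot3^{n-i}=\frac32(3^n-1)$ programs, and by
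Lemma~\ref{l-label} each vertex is output for exactly one of them. Linear
programming takes polynomial time, extremality is a rank test, and nothing
needs to be remembered from one program to the next.
\end{proof}

\section{The algorithm for orientable triangulations}\label{s-tropical}

In this section $\tri$ is oriented, and we put $r=n-\rank M$. The condition
for a weighting to be normal is a system of $n$ tropical quadratic equations,
but it is highly degenerate. Section~\ref{s-bases} gives two lemmata which
ensure that no vertex is lost when we perturb it. Section~\ref{s-solve} shows
how to solve a perturbed system, and Section~\ref{s-two} gives the algorithm.

\subsection{Basic selections}\label{s-bases}

Call a selection \emph{basic} if its columns form a basis for the column space
of $M$.

\begin{lemma}\label{l-extend}
Every selection with independent columns is contained in a basic selection.
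\end{lemma}

\begin{proof}
Let $B$ be a maximal selection with independent columns, and suppose that it is
not basic. Then some non-zero functional in the row space of $M$ vanishes on
$\delta_q$ whenever $M_q$ lies in the span of the columns of $B$. By
maximality, this includes all coordinates of the tetrahedra not used by $B$.
Write the functional as $\omega(\rho,\cdot)$ with $\rho\in\ker M$. The equation
$\omega(\rho,\delta_{i,j})=0$ says that the two coordinates of $\rho$ in
$\Delta_i$ other than $(i,j)$ are equal. After subtracting an element of
$\Theta$, we may therefore assume that $\rho$ is supported within $B$.
Independence then gives $\rho=0$, a contradiction.
\end{proof}

\begin{corollary}\label{c-r}
If $\tri$ has $\beta$ boundary faces and Euler characteristic $\chi$, then
$0\le r\le\beta/2-\chi$. In particular, $r=0$ for a closed triangulation, and
$r\le1$ for a one-vertex triangulation of a knot complement. If $\tri$ is closed
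with one vertex, then $p(w)\in\Theta$ only for constant weightings $w$.
\end{corollary}

\begin{proof}
A basic selection exists, so $r\ge0$. The map $\R^E\to\ker M/\Theta$ induced by
$p$ is onto, and its target has dimension $n+r$. Its kernel contains the edge
weights of the $\nu$ vertex links, which are independent. Hence
$n+r\le|E|-\nu=n+\beta/2-\chi$. In the closed case equality must hold, so the
vertex links span the kernel. A one-vertex knot complement has $\beta=2$ and
$\chi=0$.
\end{proof}

\begin{lemma}\label{l-cover}
Take $d$ triples of vectors in $\R^d$, each summing to zero. Suppose that there
is a basis with one vector from each triple. Then the cones spanned by all such
bases cover $\R^d$.
\end{lemma}

\begin{proof}
The union $U$ of these cones is closed and has interior points. If $U\ne\R^d$,
choose a segment from the interior of $U$ to its complement that avoids all
faces of codimension at least two. The last point of $U$ on this segment lies
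in the relative interior of a facet of one of the cones. Consider the basis
vector that this facet omits. Some other vector of its triple lies strictly on
the other side of the facet, and exchanging the two gives a second cone. These
two cones cover a neighbourhood of our point, a contradiction.
\end{proof}

\subsection{Solving tropical quadratic systems}\label{s-solve}

A \emph{tropical polynomial} on $\R^N$ is the maximum of a finite list of terms
$c+\alpha\cdot w$ with $\alpha\in\Z_{\ge0}^N$. Its \emph{degree} is the largest
coordinate sum of any $\alpha$. If at some point the maximal terms have
exponents $\alpha_0,\dots,\alpha_s$, we say that the polynomial has the $s$
\emph{ties} $\alpha_1-\alpha_0,\dots,\alpha_s-\alpha_0$ there. The point is a
\emph{zero} if $s\ge1$. A common zero of $N$ polynomials is \emph{simple} if
each has exactly one tie, and these $N$ vectors are independent.

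We use the tropical B\'ezout inequality: \emph{$N$ tropical polynomials on
$\R^N$ of degrees $d_1,\dots,d_N$ have at most $d_1\cdots d_N$ simple common
zeros.} Indeed, simple zeros persist when the coefficients are made generic.
Each then contributes a positive integer to the mixed volume of the Newton
polytopes (see \cite{hs} or \cite[Theorem~4.6.8]{ms}), and this mixed volume is
at most $d_1\cdots d_N$.

To \emph{perturb} a family of polynomials, we add distinct powers
$\varepsilon,\varepsilon^2,\dots$ to all of their coefficients, where
$\varepsilon>0$ is sufficiently small. After this, the ties of the whole family
at any one point are independent, since a dependency would make $\varepsilon$ a
root of one of finitely many non-zero polynomials. In particular, no point has
more than $N$ ties. We treat $\varepsilon$ as a symbol in computations.

The next proof introduces one equation at a time and organises the resulting
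paths by reverse search \cite{af}, as Jensen does \cite{jensen}.

\begin{lemma}\label{l-solve}
Let $F_1,\dots,F_N$ be tropical polynomials on $\R^N$, each of degree at most two
with at most three terms and with coefficients $0$ or $1$. After perturbation
they have at most $2^N$ common zeros, and these can be listed in
$O(2^N\varphi(N))$ time and polynomial space.
\end{lemma}

\begin{proof}
Let $H_k$ be the tropical polynomial with terms $0$, $w_k$, and $w_l-1$ for all
$l\ne k$. Perturb all $2N$ polynomials together. Let $X_k$ be the set of common
zeros of $F_1,\dots,F_k,H_{k+1},\dots,H_N$. These zeros are simple, so
$|X_k|\le2^k$. The set $X_0$ consists of one point near the origin, at which
each $H_k$ ties its first two terms. We wish to list $X_N$.

For $1\le k\le N$, let $C_k$ be the set of common zeros of
$F_1,\dots,F_{k-1},H_{k+1},\dots,H_N$. Where each of these has one tie, $C_k$ is
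locally a line. At any other point of $C_k$, exactly one of them has three
maximal terms, and we call this a \emph{branch point}. Three segments of $C_k$
leave a branch point, one for each term that can drop below the other two. If
their direction vectors are scaled so that this term drops at unit rate, then
they sum to zero.

A branch point is a simple zero of the system obtained by replacing the
polynomial with three maximal terms by two binomials formed from these terms.
There are $O(N^4)$ such systems, so $C_k$ has $O(N^42^N)$ branch points. The
\emph{nodes} of $C_k$ are its branch points and the points of $X_{k-1}$ and
$X_k$. Since no point has more than $N$ ties, all the sets $X_k$ and all the
sets of branch points are pairwise disjoint.

The nodes cut $C_k$ into open straight \emph{arcs}. Each arc lies in a region
where one term $\ell$ of $H_k$ exceeds all others. The $N$ differences between
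$\ell$ and the other terms are affine coordinates, in which this region is the
positive orthant. Direct the arc so that these coordinates decrease
lexicographically. It cannot continue forever within the orthant, so it ends at
a node.

Each point of $X_k$ has an outgoing arc in $C_k$. So does each branch point,
because three vectors that sum to zero cannot all be lexicographically
positive. Define the \emph{parent} of such a node to be the end of its first
outgoing arc, using a fixed ordering of the terms. As we follow parents, we
decrease strictly within one region until we reach $X_{k-1}$. Taken over all
$k$, the parent relation therefore arranges the nodes into a tree rooted at
$X_0$, with $O(N^52^N)$ nodes in total.

A node is determined by its maximal terms. Its coordinates are polynomials in
$\varepsilon$ of degree $O(N^2)$, found by solving a linear system with small
integer entries. We can find the other end of an arc, if it exists, by a ratio
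test. Thus the parent of a node can be computed in polynomial time, and so can
its children, by testing the neighbouring nodes. This lets us walk through the
whole tree in depth-first order without keeping a stack.
\end{proof}

\subsection{The structure of the algorithm}\label{s-two}

Put $N=n+r$. By Lemma~\ref{l-weights} we can choose $N$ edges such that the
weightings that vanish on all other edges map isomorphically onto
$\ker M/\Theta$. We identify these weightings with $\R^N$.

Let $q$ be a coordinate, let $J$ be a set of $n-r$ tetrahedra, and write
$\pi(w)=p(w)+\delta_q$. The system $\mathcal F(q,J)$ consists of
\[ \max(\pi_{i,1},\pi_{i,2},\pi_{i,3})\ \text{ for }\Delta_i\in J,\qquad
\max(\pi_{i,1},\pi_{i,2})\text{ and }\max(\pi_{i,1},\pi_{i,3})
\ \text{ for }\Delta_i\notin J. \]
These are $N$ polynomials of the kind treated in Lemma~\ref{l-solve}.

Only differences between terms matter, so perturbing the system amounts to
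replacing $\delta_q$ by a vector $c$ that tends to $\delta_q$ as
$\varepsilon\to0$. The formula $x_{i,j}=\max_l\pi_{i,l}-\pi_{i,j}$ then gives a
bijection from the common zeros to the vectors $x$ that satisfy
\begin{equation}\label{e-perturbed}
x\ge0,\qquad Mx=-Mc,\qquad \supp x\text{ is a selection using only tetrahedra of }J.
\end{equation}
Each common zero is simple, so $\supp x$ uses every tetrahedron of $J$.

\begin{algorithm}\label{a-two}
For each pair $(q,J)$, list the common zeros of the perturbed system
$\mathcal F(q,J)$. For each zero, let $B$ be the support of the corresponding
solution of (\ref{e-perturbed}). If $B$ is basic, find the vector $y$ supported
within $B$ for which $My=-M_q$. If $y+\delta_q$ is extremal, rescale it to lie
in $\qproj$, and output it unless it has been output before.
\end{algorithm}

\begin{theorem}\label{t-two}
An orientable triangulation satisfies $|V|\le3n\binom nr2^{n+r}$, and
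Algorithm~\ref{a-two} lists $V$ in $O\bigl(\binom nr2^{n+r}\polyn\bigr)$ time.
For closed orientable triangulations and one-vertex knot complements, this is
$O(2^n\polyn)$. The algorithm uses polynomial space, apart from a record of the
output that serves only to suppress repetitions.
\end{theorem}

\begin{proof}
There are $3n\binom nr$ systems, and repetitions can be detected by storing
supports in a trie. Given Lemma~\ref{l-solve} and Corollary~\ref{c-r}, it
remains to show that every extremal $v$ is found.

Choose $q\in\supp v$, scale so that $v_q=1$, and put
$I=\supp v\setminus\{q\}$. Extend $I$ to a basic selection by
Lemma~\ref{l-extend}, and let $J$ be the set of tetrahedra that this selection
uses. Work in the column space of $M$ modulo the columns of $I$, and consider
the triples of columns from the tetrahedra of $J$ that $I$ does not use. By
(\ref{e-tet}), Lemma~\ref{l-cover} applies to these triples. We obtain a basic
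selection $B\supseteq I$ on $J$ for which the solution of $Mx=-Mc$ supported
within $B$ is non-negative outside $I$.

For each of the finitely many basic selections that contain $I$, this solution
tends to $v-\delta_q$ as $\varepsilon\to0$. It is therefore positive on $I$ for
small $\varepsilon$. So $x$ satisfies (\ref{e-perturbed}), and its support is
$B$. At the corresponding zero, the algorithm computes $y=v-\delta_q$.
\end{proof}

\section{The polynomial time conjecture}\label{s-hard}

We now construct triangulations that perform arithmetic on the slopes of normal
surfaces. Section~\ref{s-blocks} describes the pieces, and
Section~\ref{s-local} classifies the ways in which an extremal weighting can
meet them. Sections~\ref{s-construct} and~\ref{s-count} build and analyse a
triangulation for each instance of subset sum.

\subsection{Building blocks}\label{s-blocks}

A \emph{port} is a pair of triangles with edges labelled $(a,b,h)$, which
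becomes the one-vertex torus when equally labelled edges are identified. Any
bijection between the labels of two ports is induced by an isomorphism of these
tori, which we can use to glue the triangles. We use two kinds of \emph{block}.
\begin{itemize}
\item A \emph{flip} is one tetrahedron, whose pairs of opposite edges are
labelled $(a,a)$, $(h,h)$ and $(b,b')$. Its ports are $(a,b,h)$ and
$(a,b',h)$, as in the usual layering construction.

\item A \emph{prism} is the solid torus obtained from the column of tetrahedra
$z_sz_{s+1}z_{s+2}z_{s+3}$, $s\in\Z$, by taking the quotient under
$s\mapsto s+3$. Label the edges $z_kz_{k+1}$, $z_{k+1}z_{k+3}$ and
$z_kz_{k+3}$ by $a_k$, $b_k$ and $h$ respectively, with $k$ taken modulo~$3$.
The boundary consists of three annuli, which are the ports $(a_k,b_k,h)$.
For $\{i,j,k\}=\{1,2,3\}$, the $k$th tetrahedron has pairs of opposite edges
\begin{equation}\label{e-prism}
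(a_i,a_j),\qquad(b_i,b_j),\qquad(a_k,h).
\end{equation}
\end{itemize}
To \emph{fold} a port of a prism is to glue its two triangles together by the
glide reflection of the annulus, which exchanges $a_k$ with $b_k$. An
\emph{assembly} consists of blocks glued along ports in the pattern of a tree,
where all remaining ports belong to prisms and are folded. The gluings and
folds divide the labels of the blocks into equivalence classes.

\begin{lemma}\label{l-assembly}
An assembly is a closed orientable one-vertex 3-manifold triangulation. Its
edges correspond bijectively to the classes of labels.
\end{lemma}

\begin{proof}
The blocks are orientable, they form a tree, and folds reverse orientation.
Hence the assembly is orientable, and in particular no edge is identified with
itself in reverse.

A fold identifies the two vertices of its annulus. Each port of a flip contains
all vertices of the flip. Any two ports of a prism share a vertex and together
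contain all three. Working inwards from the leaves of the tree, we find that
there is just one vertex.

Suppose there are $n_1$ flips and $n_2$ prisms, so that $n=n_1+3n_2$. There are
$n_1+n_2-1$ gluings and $n_2+2$ folds, so the number of classes is at least
\[ 4n_1+7n_2-3(n_1+n_2-1)-(n_2+2)=n+1. \]
Identified edges have labels in the same class, so $|E|$ is at least the number
of classes. On the other hand, the Euler characteristic $1-|E|+n$ equals the
genus of the vertex link, and so is non-negative. Equality therefore holds
throughout, and the link is a sphere.
\end{proof}

Thus a weighting of an assembly is a collection of weightings of the labels of
its blocks that respect the gluings and folds. By Corollary~\ref{c-r}, $x(w)$
determines $w$ up to an additive constant. We call two weightings
\emph{equivalent} if they differ by a positive factor and an additive constant.

\subsection{Extremal weightings}\label{s-local}

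\begin{defn}[State and slope]
The \emph{state} of $w$ at a port $(a,b,h)$ is $(w_a-w_h,\,w_b-w_h)$, and the
port is \emph{live} if its state is non-zero. Up to an additive constant we can
write
\[ (w_a,w_b,w_h)=(|y|,\,|y-t|,\,|t|), \]
with $(y,t)$ unique up to sign. The \emph{slope} at a live port is
$\sigma=y/t\in\R\cup\{\infty\}$.
\end{defn}

To justify this, divide the half-plane $t\ge0$ into a \emph{low} sector $y\le0$,
a \emph{middle} sector $0\le y\le t$ and a \emph{high} sector $y\ge t$. The map
from $(y,t)$ to the state is linear on each. It sends the sectors to the three
cones spanned by pairs of $(1,1)$, $(-1,0)$ and $(0,-1)$, which tile the plane.
The slope determines the state up to a positive factor. Exchanging the labels
$a$ and $b$ replaces $\sigma$ by $1-\sigma$, and exchanging $a$ and $h$ replaces
it by $1/\sigma$. A fold requires that its port, if live, has slope $\frac12$
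or $\infty$.

The following weightings of single blocks are normal.
\begin{itemize}
\item A \emph{link} is $-\delta_e$, where $e$ is $b$ or $b'$ in a flip, or some
$a_k$ or $b_k$ in a prism. Only the port containing $e$ is live. Its slope is
$0$ if $e=a_k$, and $1$ otherwise.
\item A \emph{passage} through a flip has
$(w_a,w_b,w_{b'},w_h)=(|y|,|y-t|,|y+t|,|t|)$ with $(y,t)\ne0$. Its slopes are
$\sigma$ and $-\sigma$.
\item A \emph{horizontal} weighting of a prism has $w_h=1$,
$w_{a_k}=|\sigma_k|$ and $w_{b_k}=|\sigma_k-1|$, where the slopes $\sigma_k$
are real numbers with $\sigma_1+\sigma_2+\sigma_3=1$.
\item The \emph{vertical} weighting $Z_k$ of a prism has state $(0,0)$ at port
$k$, and state $(1,1)$, of slope $\infty$, at the other two.
\end{itemize}
Only the horizontal case needs comment. There the weights in (\ref{e-prism})
are the distances between the points $0$, $\sigma_i$, $\sigma_i+\sigma_k$, $1$
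of the real line. For any four points on a line, the two largest of the three
sums of opposite distances are equal.

\begin{lemma}\label{l-local}
Let $w$ be an extremal weighting of an assembly. The blocks on which $w$ is not
constant form a subtree, joined along live ports. On each of these blocks, $w$
is equivalent to a link, a passage, or a horizontal or vertical weighting.
\end{lemma}

\begin{proof}
If a port between two blocks is not live, then we can replace $w$ by a constant
on either side of it without enlarging the support. By extremality, $w$ is
already constant on one side. This proves the first claim.

For the second we use the following observation. Let $w'$ be a non-constant
normal weighting of one block, with support inside that of $w$, whose state at
each port is a non-negative multiple of the state of $w$. Then $w'$ extends
across each glued port by that multiple of $w$, plus a constant. By extremality,
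\begin{equation}\label{e-subst}
\text{$w$ is equivalent to $w'$ on this block.}
\end{equation}

Consider a flip. If $w_b+w_{b'}=2\max(w_a,w_h)$, we have a passage. Otherwise
normality gives $w_a=w_h$ and $w_b+w_{b'}<2w_h$, so we may assume that
$w_b<w_h$. Then (\ref{e-subst}) applies to the link $-\delta_b$.

Now consider a prism, and normalise so that $w_h=0$. Define weightings by their
states as follows.
\[\begin{array}{c|cc|cc}
 &\text{state at port }k&\text{slope}&\text{state at other ports}&\text{slope}\\ \hline
A_k&(0,1)&-1&(0,-1)&1\\
B_k&(0,-1)&1&(-1,0)&0\\
Z_k&(0,0)& &(1,1)&\infty
\end{array}\]
In the $k$th tetrahedron, the sums over the pairs (\ref{e-prism}) are $(0,-2,0)$
for $A_k$, $(-2,0,0)$ for $B_k$ and $(2,2,0)$ for $Z_k$. In each of the other
tetrahedra the three sums are equal. So these nine weightings are supported on
the nine individual quadrilateral types. In particular, the six-dimensional
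space of weightings with $w_h=0$ maps onto, and hence isomorphically onto, the
quadrilateral coordinates of the prism modulo tetrahedral solutions. It follows
that
\[ w=c_1X_1+c_2X_2+c_3X_3,\qquad c_k\ge0,\quad X_k\in\{A_k,B_k,Z_k\}. \]
We take cases according to which generators have positive coefficients.
\begin{itemize}
\item Suppose that $A_i$ and $A_j$ occur. If $A_k$ also occurs, arrange that
$c_k$ is the smallest coefficient. The state at port $k$ is then a positive
multiple of $(0,-1)$, and (\ref{e-subst}) applies to $A_i+A_j=-2\delta_{b_k}$.

\item Suppose that $B_i$, $B_j$ and $Z_k$ occur. The state at port $k$ is a
positive multiple of $(-1,0)$, and (\ref{e-subst}) applies to
$B_i+B_j+Z_k=-2\delta_{a_k}$.

\item If only vertical generators occur, then (\ref{e-subst}) applies to any
one of them.

\item Otherwise, after permuting indices, the generators that occur belong to
one row of the following table.
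\[\begin{array}{c|ccc}
&\text{port 1}&\text{port 2}&\text{port 3}\\ \hline
B_1,B_2,B_3&\text{middle}&\text{middle}&\text{middle}\\
A_1,B_2,B_3&\text{low}&\text{middle}&\text{middle}\\
A_1,B_2,Z_3&\text{low}&\text{high}&\text{middle}\\
A_1,Z_2,Z_3&\text{low}&\text{high}&\text{high}\\
B_1,Z_2,Z_3&\text{high}&\text{low}&\text{low}
\end{array}\]
At each port, all three generators are represented in the sector shown, so
their vectors $(y,t)$ add. The state $(1,1)$ is represented by $(-1,0)$ in the
low sector and by $(1,0)$ in the high sector. Thus every generator has the same
$t$ at all three ports, and satisfies $y_1+y_2+y_3=t$. The same is true of $w$,
and $t>0$ because some $A_k$ or $B_k$ occurs. So $w$ is horizontal.\qedhere
\end{itemize}
\end{proof}

\subsection{The construction}\label{s-construct}

A \emph{cell} is a flip, or a prism with one folded port. It has two unfolded
ports, and we associate with it the map $\sigma\mapsto-\sigma$ or
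$\sigma\mapsto\frac12-\sigma$ respectively. Any slope at one of these ports
extends to a normal weighting of the cell with the image slope at the other.
Conversely, let $w$ be extremal. By Lemma~\ref{l-local}, if both ports are live
then their slopes are related by this map. If only one is live, we say that $w$
\emph{stops} in the cell, and the slope there is $0$, $1$ or $\infty$.

A \emph{cap} is a prism with two folded ports. If its remaining port is live in
an extremal weighting, then the slope there is again $0$, $1$ or $\infty$.
Slopes $0$ and $1$ are realised by links.

By joining cells in a chain and permuting labels, we can realise any composition
of the maps $-\sigma$, $\frac12-\sigma$, $1-\sigma$ and $1/\sigma$. The maps
$\sigma\mapsto\sigma\pm1$ need one flip each. We also obtain multiplication by
four:
\[ \sigma\mapsto\sigma+\tfrac12\mapsto\frac{2}{2\sigma+1}
\mapsto\frac{-4\sigma}{2\sigma+1}\mapsto-\frac12-\frac1{4\sigma}
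\mapsto-\frac1{4\sigma}\mapsto-4\sigma\mapsto4\sigma, \]
where the third arrow subtracts~$2$. Reversing the chain gives division by four.
We fix these four chains and call them \emph{steps}. They let us express large
translations by short words, a device also used for subset sum problems in
groups \cite{mnu}.

For bookkeeping, we give each port between steps a \emph{frame} $(\mu,\lambda)$,
and we call $\mu+\lambda\sigma$ the \emph{value} of a weighting with slope
$\sigma$ there. Frames are chosen so that the map of each step preserves values.
Thus a step \emph{shifts} the frame to $(\mu\pm\lambda,\lambda)$ or
\emph{scales} it to $(\mu,4^{\pm1}\lambda)$. We define values at the ports inside
a step so that they are preserved by each cell. We need two facts about an
extremal weighting that stops.
\begin{itemize}
\item If it enters a shift at frame $(\mu,\lambda)$ and stops there, then it is
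the link of the edge being replaced. Its value is $\mu$ for an upward shift, and
$\mu+\lambda$ for a downward shift.
\item There is a fixed finite set $S$ of rationals, containing $0$ and $1$, with
the following property. If the weighting stops with a finite value in a step
that has frame $(\mu,\lambda)$ at either end, then this value lies in
$\mu+\lambda S$. This holds because the four steps contain finitely many cells.
\end{itemize}

Fix a positive integer $R$ with $S\subseteq[-R,R]\cap\frac1R\Z$. Only
$O(\log X)$ numbers $4^ds$, with $d\ge0$ and $s\in S$, lie in $[-X,X]$. We can
therefore fix an integer $K$ such that
\begin{equation}\label{e-K}
K>2R+2,\qquad |K-4^ds|>R+2\quad\text{for all integers }d\ge0\text{ and all }s\in S.
\end{equation}
Finally, fix a power of four $D>6KR$. These are all absolute constants.

An instance of \emph{subset sum} consists of positive integers
$g_1,\dots,g_{m-1}$ and a negative integer $g_m$, written in binary. It is
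\emph{solvable} if some non-empty subfamily sums to zero, and deciding this is
NP-complete \cite{karp}. Put $G=\sum|g_l|$, let $\lambda_0$ be the least power of
four with $\lambda_0\ge G$, and put $\lambda_l=D^l\lambda_0$.

\begin{defn}[The triangulation $\tri_g$]
Take $m$ prisms, called \emph{junctions}. Junction $l$ has a left port, a right
port and an arm port, each with frame $(0,\lambda_l)$. Exchange the labels $a$
and $b$ on the right port, so that the horizontal weightings are those with
\[ \text{right value}=\text{left value}+\text{arm value}. \]
Join the right port of junction $l$ to the left port of junction $l+1$ by
$\log_4D$ scaling steps, and close both ends of this \emph{spine} with caps. To
the arm port of junction $l$, attach an \emph{arm} with three sections:
\begin{enumerate}[(a)]
\item Shift upwards $K$ times, reaching the frame $(K\lambda_l,\lambda_l)$.
\item Scale down to $\lambda=1$. At each scale make at most three shifts,
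according to the sign of $g_l$ and the base four digits of $|g_l|$. Then scale
back up, reaching the frame $(K\lambda_l+g_l,\lambda_l)$.
\item Shift downwards $K$ times, reaching the frame $(g_l,\lambda_l)$, and
attach a cap.
\end{enumerate}
\end{defn}

The result is an assembly with $n\in O(m(m+\log G))$ tetrahedra, and it can be
built in polynomial time. Arm $l$ is meant to offer a choice between the values
$0$ and $g_l$. It unavoidably offers other values too. The separate scales
$\lambda_l$ and the detour through $K\lambda_l$ prevent these from cancelling
one another.

Specifically, suppose that an extremal weighting has a finite value $v_l$ at the
arm port of junction $l$. It keeps this value until it stops or reaches the cap.
According to the section in which this happens, one of the following holds:
\begin{enumerate}[(a)]
\item $v_l=k_l\lambda_l$ with $0\le k_l<K$, and the weighting stops in flip
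number $k_l+1$ of the arm;
\item $|v_l-K\lambda_l|\le(R+1)\lambda_l$;
\item $v_l=g_l+k_l\lambda_l$ for an integer $k_l$ with $0\le k_l\le K+1$.
\end{enumerate}
In all cases $|v_l|\le2K\lambda_l$. We put $\epsilon_l=0$ in case (a), and
$\epsilon_l=1$ in case (c).

\subsection{Counting vertices}\label{s-count}

\begin{lemma}\label{l-sum}
For an extremal weighting of $\tri_g$, the horizontal junctions (if any) form an
interval $i,\dots,j$. If $i<j$, then none of their arms is in case (b), we have
$k_l=0$ for $i<l<j$, and $\sum_{l=i}^j\epsilon_lg_l=0$.
\end{lemma}

\begin{proof}
Between two horizontal junctions, all ports along the spine are live. Cells
preserve values, and a junction with two live ports, one of finite value, is
horizontal. This gives the interval.

Let $u$ be the left value at junction $i$, and let $u'$ be the right value at
junction $j$, so that
\begin{equation}\label{e-sum}
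u'=u+v_i+\dots+v_j.
\end{equation}
On each side of the interval, the weighting ends in a scaling step, in a cap, or
as a link in the next junction. Hence $u$ is an integer multiple of
$\lambda_1/R$ with $|u|\le R\lambda_i$, and $u'=4^ds\lambda_j$ for some $d\ge0$
and $s\in S$.

Suppose that $i<j$. Put $u'_j=u'$, and $u'_l=0$ for $l<j$. We show for
$l=j,j-1,\dots,i+1$ in turn that arm $l$ is not in case (b), and that
$v_l-u'_l=\epsilon_lg_l$. Given this for all larger indices, (\ref{e-sum}) yields
\[ |v_l-u'_l|+G\;\le\;|u|+\sum_{i\le l'<l}|v_{l'}|+2G
\;\le\;(R+4K+2)\lambda_{l-1}\;<\;\lambda_l/R. \]
Since $u'_l$ has the form $4^ds\lambda_l$, case (b) would contradict
(\ref{e-K}). So $v_l=\epsilon_lg_l+k_l\lambda_l$. Now $k_l\lambda_l-u'_l$ is an
integer multiple of $\lambda_l/R$ whose absolute value is less than
$\lambda_l/R$, and so it is zero. This completes the induction, and shows that
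$k_l=0$ for $i<l<j$.

Equation (\ref{e-sum}) now reads $u+v_i=-\sum_{l=i+1}^j\epsilon_lg_l$. Thus
$|v_i|\le(R+1)\lambda_i$, which excludes case (b) because $K>2R+2$. Finally,
\[ u+k_i\lambda_i=-\sum_{l=i}^j\epsilon_lg_l. \]
The left side is an integer multiple of $\lambda_1/R>G$, and the right side has
absolute value at most $G$. Both sides are therefore zero.
\end{proof}

\begin{lemma}\label{l-few}
If $g$ is not solvable, then $\tri_g$ has $O(n^4)$ admissible vertices.
\end{lemma}

\begin{proof}
Let $w$ be extremal. An \emph{ending} of $w$ is a leaf of the subtree from
Lemma~\ref{l-local} (or its only block), together with the equivalence class of
$w$ on that block. An ending is a link, a vertical weighting, or the unique
horizontal weighting of a cap. So there are $O(n)$ possible endings in $\tri_g$.
The endings determine the subtree. Working inwards, they determine every slope,
and hence $w$ up to equivalence.

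The subtree branches only at horizontal junctions. If there is at most one of
these, then $w$ has at most three endings. Otherwise Lemma~\ref{l-sum} applies
with $i<j$, and every $\epsilon_l$ is zero because $g$ is not solvable. In each
arm $l$ with $i<l<j$, the weighting therefore stops in the first flip. So $w$ is
determined by four endings: two on the spine, and one in each of arms $i$
and~$j$.
\end{proof}

\begin{lemma}\label{l-detect}
The instance $g$ is solvable if and only if some extremal weighting of $\tri_g$
has value $g_m$ at the arm port of junction $m$.
\end{lemma}

\begin{proof}
Suppose that $g$ is not solvable, and that an extremal weighting has a finite
value $v_m$ at this port. If it is a link on junction $m$, then $v_m$ is $0$ or
$\lambda_m$. Otherwise it is horizontal there, and we use the notation of
Lemma~\ref{l-sum} and its proof. If $i=m$ then $v_m=u'-u$, and if $i<m$ then
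$\epsilon_m=0$ and $v_m=k_m\lambda_m$. In every case $v_m$ is an integer multiple
of $\lambda_1/R>G$, so $v_m\ne g_m$.

Now suppose that $\sum\epsilon_lg_l=0$, where the $\epsilon_l\in\{0,1\}$ are not
all zero. Then $\epsilon_m=1$. Give arm port $l$ the value $\epsilon_lg_l$, and
give the spine the partial sums of these values, beginning and ending with $0$.
Use horizontal weightings in the junctions, and links in the two caps of the
spine. If $\epsilon_l=0$, use a link in the first flip of arm $l$ and a constant
beyond it. If $\epsilon_l=1$, carry the value $g_l$ through the whole arm and use
a link in its cap. Because the blocks form a tree, we can adjust factors and
constants so that these pieces form a normal weighting $w$.

Up to a constant, $w$ is a sum of extremal weightings $w'$ with supports inside
that of $w$. Apply Lemma~\ref{l-nz}(ii) to the tetrahedra of arm $m$. The two
triangles of its port carry the labels in the same cyclic order, so they
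contribute equally. Hence the state of each $w'$ at this port is a real multiple
of the state of $w$. (This is the principle behind the results of Jaco and
Sedgwick on slopes of compatible surfaces \cite{js}.) The multiples sum to $1$,
so one of them is positive, and that $w'$ has value $g_m$.
\end{proof}

\begin{theorem}\label{t-hard}
Suppose that some algorithm lists $V$ for every closed orientable one-vertex
triangulation in time polynomial in $n+|V|$. Then $\mathrm{P}=\mathrm{NP}$.
\end{theorem}

\begin{proof}
By Lemma~\ref{l-few}, there is a polynomial in $n$ that bounds the running time
on $\tri_g$ whenever $g$ is not solvable. Given any $g$, run the algorithm on
$\tri_g$ for this long. If it does not finish, then $g$ is solvable. If it does,
recover a weighting from each vertex by linear algebra, and apply
Lemma~\ref{l-detect}. This decides subset sum in polynomial time.
\end{proof}

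For tree traversal itself, we need no complexity assumption. A node at depth $d$
of the tree in \cite{bo} corresponds to a selection $\tau$ on the first $d$
tetrahedra. For $d<n$, the algorithm is certain to visit this node if:
\begin{itemize}
\item some $x\ge0$ with $Mx=0$ has support exactly $\tau$ on these tetrahedra; and
\item $\tau$ does not contain the support of any element of $V$.
\end{itemize}
Indeed, the node and all of its ancestors then pass the feasibility and
domination tests.

\begin{theorem}\label{t-counter}
There is an infinite family of closed orientable one-vertex triangulations, with
ordered tetrahedra, for which $|V|\in O(n^4)$ but the tree traversal algorithm of
\cite{bo} visits $2^{\Omega(\sqrt n)}$ nodes.
\end{theorem}

\begin{proof}
Take $g_l=2^l$ for $l<m$, and $g_m=-1$. This instance is not solvable, so
$\tri_g$ has $|V|\in O(n^4)$, and $n\in O(m^2)$. Let $P$ be the left port of
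junction $m$, let $U$ be the set of tetrahedra to the left of $P$, and number
these tetrahedra first.

Let $s$ be any of the $2^{m-1}$ subset sums of $g_1,\dots,g_{m-1}$. As in the
proof of Lemma~\ref{l-detect}, there is a weighting $w$ that is normal on $U$ and
has value $s$ at $P$; its weights on edges outside $U$ are arbitrary. Choose one
whose support $\tau_s$ on $U$ is minimal. The vector $x(w)$ shows that $\tau_s$
meets the first condition above.

Suppose that $\tau_s$ contains the support of an extremal weighting $w'$. Then
$w'$ has no quadrilaterals in junction $m$, so it is constant there and has state
zero at $P$. Subtracting a suitable multiple of $w'$ from $w$ now contradicts
minimality. Hence the node $\tau_s$ is visited.

The slopes $s/\lambda_m$ are distinct and lie in $[0,1]$, so their states are
pairwise linearly independent. By Lemma~\ref{l-nz}(ii), the $2^{m-1}$ selections
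$\tau_s$ are therefore distinct.
\end{proof}

\section{Discussion}

Burton and Ozlen suggest that tree traversal might be improved by reordering the
tetrahedra. Theorem~\ref{t-counter} uses one particular order, but
Theorem~\ref{t-hard} shows that no efficiently computable order can make the
algorithm output-polynomial unless $\mathrm{P}=\mathrm{NP}$. Our examples are
closed and highly structured. They leave open the possibility of an
output-polynomial algorithm for special classes such as knot complements or
minimal triangulations. They also do not settle the question in standard
coordinates, where the output can be much larger.

Algorithms~\ref{a-three} and~\ref{a-two} both give incremental output and divide
into independent subproblems. Our claims for them concern the worst case only,
and we have not compared them with tree traversal experimentally. We do not know
whether the bases $3$ and $2$ are optimal. Orientability enters
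Theorem~\ref{t-two} only through Lemma~\ref{l-extend}, and a substitute for that
lemma would extend the smaller base to closed non-orientable triangulations.

\end{document}
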